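# Super-sharp resonances and the correlation dimension of the repeller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances of a chaotic scatterer that outlive the classical rays are called super-sharp. Numerical work suggests power laws for their number and for the distance by which the sharpest one enters the spectral gap. We prove such laws for open baker maps randomized on phase space cells of area $\hbar^\theta$, in a range of $\theta$ that includes $1/2$. The bulk of the spectrum obeys a fractal Weyl law governed by the box dimension of the repeller, while both super-sharp exponents are governed by its correlation dimension. We obtain the mean number of super-sharp resonances with its exact prefactor and show that their density has an error function profile. A proposed relation between the three exponents holds only when the two dimensions coincide.

---

Light in a microcavity, electrons in a quantum dot and sound in an open room all ring at complex frequencies, and the narrowest of these resonances control the signal at long times. When the rays are chaotic, one would like to predict the statistics of these few resonances from the repeller, the fractal set of rays that never escape.

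We use the language of quantum maps. The propagator is a sub-unitary matrix of dimension $N\sim1/\hbar$, and an eigenvalue $z$ has width $\Gamma$, where $|z|^2=e^{-\Gamma}$. Rays survive each step with probability $\mu=e^{-\gamma}$. A resonance is super-sharp if $|z|^2>\mu$. We write $\mathcal N_{SSR}$ for their number and $R$ for the largest $|z|$.

The fractal Weyl law [1] predicts about $N^d$ long-lived resonances, with $d$ set by the dimension of the repeller. For the kicked rotator, Novaes [2] found numerically that $\mathcal N_{SSR}\sim N^\alpha$ with $\alpha\neq d$, and that $R^2-\mu\sim N^{-\beta}$ with $\beta\approx d-\alpha$. The density inside the gap had the shape predicted by random matrix theory (RMT), once rescaled with the fitted $\beta$. He asked how $\alpha$ and $\beta$ are related to the ray dynamics.

For truncated unitary matrices [3] the answer is $\alpha=\beta=1/2$. Their edge density [4], counting statistics [5] and Gumbel law for $R$ [2,6] are known, as is the mean density for arbitrary singular values [7]. These ensembles have no repeller, and the fractal Weyl law has been inserted by rescaling the dimension [8]. For deterministic maps there are rigorous upper bounds on the number of resonances [9], and numerical evidence that multifractality affects it [10]. To our knowledge, $\alpha$ and $\beta$ have not been derived for any model with a fractal repeller.

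In this work we derive them for a variant of the locally randomized baker map of Clauß and Ketzmerick [11]. Ketzmerick, Lorenz and Schmidt [12] described resonance states of such systems by modified classical transition matrices, leaving the regime $\Gamma<\gamma$ for future study. We obtain an exact finite-$N$ form of this description from the Kac–Rice formula for eigenpairs, a tool developed for random matrices by Fyodorov [13], and evaluate it at the edge of the gap.

Our classical system is the baker map with strips of widths $p_a$, $\sum_ap_a=1$. The strips in a set $\mathcal A$, with $|\mathcal A|\ge2$, are kept, and the others form the hole, so $\mu=\sum_{a\in\mathcal A}p_a<1$. Points whose itinerary begins with a word $w$ fill a strip of area $p_w=\prod_ip_{w_i}$. Fix $0<\theta<1$ and set $\varepsilon=N^{-\theta}$. A *cell* is a word with $p_w\le\varepsilon$, none of whose proper prefixes has this property. Cells partition phase space, have areas of order $\varepsilon$, and have at most $L=O(\ln N)$ letters. For a cell $v$ and a letter $a$, the strip $av$ lies in one cell, denoted $[av]$, and is mapped into $v$.

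To quantize, round the numbers $Np_ap_v$ up or down to integers $m_{v,a}$ so that
$$n_w:=\sum_am_{w,a}=\sum_{[av]=w}m_{v,a}.$$
This is possible because a real circulation on a graph can be rounded to an integer one. Cell $w$ carries the space $\mathbb C^{n_w}$, and the total dimension is $N[1+o(1)]$. One time step applies an independent Haar unitary $U_w$ in every cell, followed by a permutation that sends $m_{v,a}$ basis states from $[av]$ to $v$. We set to zero the columns of the cells in the hole.

Call a cell *trapped* if all its letters are in $\mathcal A$. From now on $v,w$ run over the $K$ trapped cells, whose dimensions are of order $n=N\varepsilon$. The natural measure of the repeller gives them the weights $\pi_v=\prod_i(p_{v_i}/\mu)$. The partial box and correlation dimensions are defined by
$$\sum_{a\in\mathcal A}p_a^{D_0}=1,\qquad\sum_{a\in\mathcal A}(p_a/\mu)^2p_a^{-D_2}=1.$$
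We have $0<D_2\le D_0<1$. By Cauchy–Schwarz, $D_2=D_0$ exactly when all kept strips have the same width. Trapped cells form a complete prefix code on $\mathcal A$, so $\sum_vp_v^{D_0}=\sum_v\pi_v^2p_v^{-D_2}=1$. Hence $K\asymp\varepsilon^{-D_0}$ and
$$\sigma^2:=\sum_v\nu_v\pi_v^2\asymp N^{-(1-\theta+\theta D_2)},\qquad\nu_v=\frac{1-\mu}{\mu n_v}.\tag{1}$$
Here $\asymp$ means equality up to bounded factors. Positive constants $c,C$ are independent of $N$, and brackets denote the ensemble average.

We prove three statements.

**(i)** For every $\theta<1$ and every sufficiently small fixed $t>0$,
$$\langle\#\{|z|^2>t\}\rangle\asymp nK\asymp N^d,\qquad d=1-\theta+\theta D_0.$$
In contrast, $\langle\mathcal N_{SSR}\rangle\le C(K+\sqrt{nK\ln N})$, which is smaller by a power of $N$.

**(ii)** Let $\theta<1/(1+D_0)$, and let $\mathcal N(x)$ count the resonances with $|z|^2>\mu e^{\sigma x}$. For every fixed real $x$,
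$$\lim_{N\to\infty}\sigma\langle\mathcal N(x)\rangle=\frac12\int_x^\infty{\rm erfc}(y/\sqrt2)\,dy.\tag{2}$$
In particular, $\langle\mathcal N_{SSR}\rangle=[1+o(1)]/(\sqrt{2\pi}\,\sigma)$.

**(iii)** In the same range of $\theta$,
$$\frac{c\,\sigma}{\ln N}\le\langle(R^2-\mu)_+\rangle\le C\sigma\sqrt{\ln N}.$$
For every fixed $b>2$, we also have $\ln(R^2/\mu)\le\sigma\sqrt{b\ln(1/\sigma)}$ with probability tending to one.

The exponents of the mean number and of the mean gap size are therefore
$$\alpha=\beta=\frac{1-\theta+\theta D_2}{2},\qquad d-\alpha-\beta=\theta(D_0-D_2).\tag{3}$$
The relation $\beta=d-\alpha$ is exact for equal widths and fails for all other choices. Equation (2) proves the rescaled RMT profile used in [2], with the scale $\eta=1/(\sqrt2\mu\sigma)$ now given by classical data. For a single cell this expression reduces to the RMT value $\sqrt{N/[2\mu(1-\mu)]}$.

The derivation begins with a reduction to a graph. A letter outside $\mathcal A$ moves one place to the left at each step until it reaches the hole, so only trapped cells contribute nonzero eigenvalues. Draw an edge $e=(v,a)$ from $e^-=v$ to $e^+=[av]$ for each $a\in\mathcal A$. Write $p_e=p_a$ and $m_e=m_{v,a}=p_en_v+O(1)$. After transposing the propagator, the nonzero resonances are those of
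$$A=J_-^\dagger UJ_+\quad\text{on}\quad\bigoplus_e\mathbb C^{m_e}.$$
Here $U=\bigoplus_vU_v$ has independent Haar blocks, and the isometry $J_\pm$ embeds $\mathbb C^{m_e}$ in the cell $e^\pm$.

The Markov matrix $P$ with entries $P_e=p_e/\mu$ forgets its starting point after $L$ steps, that is, $P^L(w,v)=\pi_v$. Thus ${\rm Tr}P^\ell=1$ for $\ell\ge1$, and $\det(1-sP)=1-s$.

We need these properties to survive perturbation. Let $Q$ be supported on the edges, with $Q_e={\rm const}\cdot P_e[1+O(\xi)]$ and $\xi\le N^{-c}$. Let $\rho$ be its Perron root and $\hat Q=Q/\rho$. Let $I$ and $h$ be its left and right Perron vectors, with $\sum I_v=\sum I_vh_v=1$. Since $\hat Q^L(w,v)=\pi_v[1+O(L\xi)]$,
$$I_v=\pi_v[1+O(L\xi)],\qquad h_v=1+O(L\xi).\tag{4}$$
All powers of $\hat Q$ therefore have row sums $1+O(L\xi)$, and $\hat Q^\ell(w,v)\le2\pi_v$ for $\ell\ge L$.

Put $E_\ell=\hat Q^\ell-hI^T$. For $j\ge1$ we have $E_{jL+i}=E_L^j\hat Q^i$ and $|E_L^j(w,v)|\le(CL\xi)^j\pi_v$. So $|{\rm Tr}E_\ell|\le2(CL\xi)^{\lfloor\ell/L\rfloor}$ for $\ell\ge L$, while comparison with $P$ gives ${\rm Tr}E_\ell=O(\ell\xi)$ for $1\le\ell<L$. Summing the series for the logarithm of the determinant and for the resolvent gives, uniformly in $0\le s<1$,
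$$\det(1-s\hat Q)=(1-s)[1+o(1)],\qquad(1-s\hat Q)^{-1}(w,v)\le2L+\frac{2\pi_v}{1-s}.\tag{5}$$
Regarding $I$ as a diagonal matrix, Schur's test gives $\|I^{1/2}\hat Q^iI^{-1/2}\|\le2$. Together with the bound on $E_L^j$, this yields
$$\sum_{\ell\ge0}\|I^{1/2}E_\ell I^{-1/2}\|\le CL.\tag{6}$$

Our next ingredient is the second moment of $\chi(\zeta)=\det(1-A/\zeta)$; for related calculations see [14]. If the $U_v$ are Haar unitaries of sizes $r_v$ and $W$ is fixed, the Cauchy–Binet formula and Schur orthogonality for exterior powers give
$$\langle|\det(1-UW)|^2\rangle=\sum_{S,T}|\det W_{T,S}|^2\prod_v\binom{r_v}{|S_v|}^{-1}.\tag{7}$$
The sum is over index sets with $|S_v|=|T_v|$ in every cell.

Take $W=J_+J_-^\dagger/\zeta$ with $|\zeta|^2=t$. A nonzero term selects $f_e$ channels on each edge, and $f$ must be a circulation: the outflow $F_v$ of each cell equals its inflow. With $|f|=\sum f_e$ and $(m)_k$ the falling factorial,
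$$\langle|\chi|^2\rangle=Z(t):=\sum_f(\mu/t)^{|f|}\mathcal M(f)\prod_v\omega_v,\tag{8}$$
$$\mathcal M(f)=\prod_vF_v!\prod_e\frac{P_e^{f_e}}{f_e!},\qquad\omega_v=\frac1{(n_v)_{F_v}}\prod_{e^-=v}\frac{(m_e)_{f_e}}{p_e^{f_e}}.$$
We set $\omega_v=0$ if some $f_e>m_e$. Let $P_b$ have entries $P_eb_e$, with positive weights $b_e$ and spectral radius below one. MacMahon's master theorem [15] states that
$$\sum_f\mathcal M(f)\prod_eb_e^{f_e}=\frac1{\det(1-P_b)}.\tag{9}$$

The hole makes the flows repel each other:
$$\ln\omega_v\le-\tfrac12\nu_vF_v^2+CF_v/n.\tag{10}$$
To prove this, let $\varphi(u)=-\ln(1-u)$. Then
$$\ln\omega_v=\sum_{j<F_v}\varphi(j/n_v)-\sum_{e^-=v}\sum_{j<f_e}\varphi(j/m_e)+O(F_v/n).\tag{11}$$
Since $\varphi(u)-u$ increases, $\varphi(u)\ge\varphi(\mu u)+(1-\mu)u$. This lower bound is Lipschitz on a neighborhood of $[0,1]$ and has a convex primitive $\Phi$, with $\Phi(0)=0$. Up to $O(F_v/n)$, the double sum in (11) is thus at least
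$$\sum_{e^-=v}p_en_v\Phi\Big(\frac{f_e}{p_en_v}\Big)\ge\mu n_v\Phi\Big(\frac{F_v}{\mu n_v}\Big)=\int_0^{F_v}\varphi(u/n_v)\,du+\tfrac12\nu_vF_v^2.$$
The integral cancels the first sum in (11) to the same accuracy, because $F_v\le\mu n_v+O(1)$. This proves (10).

We can now prove (i). Let $H(t)$ be the mean of $|\chi|^2$ on the circle $|\zeta|^2=t$, so that $\langle H(t)\rangle=Z(t)$. Jensen's formula gives
$$\sum_z\ln^+(|z|^2/t)=\oint\ln|\chi|^2\,\frac{d\arg\zeta}{2\pi}\le\ln H(t).\tag{12}$$
For $s\ge C/n$, insert $-\nu_vF_v^2/2\le-3sF_v+9s^2/(2\nu_v)$ in (10). Then (9) gives $Z(\mu e^{-s})\le e^{Cs^2nK}/(1-e^{-s})$. By (12), $\langle\mathcal N_{SSR}\rangle\le s^{-1}\ln Z(\mu e^{-s})$. The choice $s=C/n+\sqrt{\ln N/(nK)}$ yields the bound on super-sharp resonances.

The upper bound in the Weyl law is the dimension of $A$. For the lower bound, round the circulation $cn(p_ap_v/\varepsilon)^{D_0}$ to an integer one. For small $c$ this gives $f_e\le m_e$ and $|f|\asymp nK$. Let $S$ contain $f_e$ channels of each edge.

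The law of $A$ is unchanged when its rows are multiplied by random phases, and $\chi$ is affine in each phase. Applying Jensen's formula to each phase in turn gives
$$\langle\ln|\chi|^2\rangle\ge|f|\ln(1/t)+\langle\ln|\det A_{S,S}|^2\rangle.$$
The last determinant is a product of one $F_v\times F_v$ minor of each $U_v$. The squared modulus of such a minor is distributed as a product of independent ${\rm Beta}(i,n_v-F_v)$ variables, $1\le i\le F_v$, which follows from [3]. Its mean logarithm is at least $-\sum_{1\le i\le j\le n_v}1/j=-n_v$. The left side of (12) therefore has mean at least $cnK\ln(1/t)-CnK$. Each of its terms is at most $\ln(1/t)$, so (i) follows.

From here on we assume $\theta<1/(1+D_0)$. Since $\sum\pi_v^2\ge1/K$, this implies
$$K/n\le N^{-c},\qquad1/(n\sigma)\le N^{-c}.\tag{13}$$

Let us evaluate $Z$ near $t=\mu$. Fix $x$, put $\lambda=(|x|+2)/\sigma$, and insert $-F_v^2/2\le-\lambda\pi_vF_v+\lambda^2\pi_v^2/2$ in (10). For all $t\ge\mu e^{\sigma x}$ and every flow $f$, conserved or not,
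$$(\mu/t)^{|f|}\prod_v\omega_v\le Ce^{-\sigma|f|/2}\prod_eb_e^{f_e},\qquad b_e=e^{-\sigma x+\sigma/2+C/n-\lambda\nu_v\pi_v},\tag{14}$$
where $v=e^-$. By (1), $\lambda\nu_v\pi_v=O(n^{-1/2})$, so (4) and (5) apply to $P_b$. Its Perron root is the average of its row sums against its left Perron vector, which equals $1-\sigma[x+|x|+3/2+o(1)]\le1-\sigma$. Consequently
$$\frac1{\det(1-P_b)}\le\frac C\sigma,\qquad G(w,v):=(1-P_b)^{-1}(w,v)\le2L+\frac{2\pi_v}\sigma.\tag{15}$$
It follows that $Z(t)\le C/\sigma$, and that flows with $|f|>\Lambda/\sigma$ contribute at most $Ce^{-\Lambda/2}/\sigma$.

For the remaining flows, note that by (9) the weights $\mathcal M(f)$ with $|f|=\kappa$ form a probability distribution for each $\kappa$. Differentiating (9) in $b_e$ gives its moments,
$$\overline{f_e}=\sum_{\ell<\kappa}c_e(\ell),\qquad\overline{f_e(f_e-1)}=2\sum_{\ell+\ell'\le\kappa-2}c_e(\ell)c_e(\ell'),$$
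where $c_e(\ell)=P_eP^\ell(e^+,e^-)$ and $\ell,\ell'\ge0$. We have $\sum_ec_e(\ell)=1$ for all $\ell$, and $c_e(\ell)=\pi_{e^-}P_e$ for $\ell\ge L$. Hence
$$\sum_e\overline{(f_e-\kappa\pi_{e^-}P_e)^2}\le CL\kappa.$$
For $\kappa\le\Lambda/\sigma$ this is $o(n)$, by (13). Expanding (11), we find that in probability
$$\sum_v\ln\omega_v=\sum_v\frac{F_v^2}{2n_v}-\sum_e\frac{f_e^2}{2m_e}+o(1)=-\frac{\kappa^2\sigma^2}2+o(1).$$
The product $\prod\omega_v$ is bounded, by (10), so we may average it and sum over $\kappa$. Letting $N\to\infty$ and then $\Lambda\to\infty$ gives
$$\sigma Z(\mu e^{\sigma y})\to\int_0^\infty e^{-y\tau-\tau^2/2}\,d\tau,\tag{16}$$
locally uniformly in $y$. We used only $m_e=p_en_v+O(1)$. Thus (10) and (14)–(16) also hold when $m_e,n_v$ are replaced by $m_e-1,n_v-1$, and we call the resulting sum $Z'$.

To pass from determinants to resonances, consider the following way of generating an eigenpair, with expectation $\mathbb E$.

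1. Draw independent uniform unit vectors $o_v\in\mathbb C^{n_v}$. Let $Q_e$ be the squared norm of the component $o_e$ of $o_{e^-}$ along the edge $e$.
2. Let $\rho$ and $I$ be the Perron root and left Perron vector of $Q$. Choose $z$ with $|z|^2=\rho$ and uniform phase, and set $\psi_e=\sqrt{I_{e^-}}\,o_e/z$.
3. The part of $J_+\psi$ in cell $v$ is then $\sqrt{I_v}\,\iota_v$ for a unit vector $\iota_v$. Draw $U_v$ from the Haar measure conditioned on $U_v\iota_v=o_v$.

By construction $A\psi=z\psi$. We claim that for every nonnegative function $g$ of $U$, $z$ and the direction of $\psi$,
$$\Big\langle\sum_{z\ne0}g\Big\rangle=\mathbb E\Big[g\,\frac{|z\chi'(z)|^2}\Delta\Big],\qquad\Delta=\lim_{s\to1}\frac{\det(1-s\hat Q)}{1-s}.\tag{17}$$

Let $M=\sum m_e$ and $t=|z|^2$. The Kac–Rice formula, which here is the coarea formula on the manifold of solutions of $A\psi=z\psi$, writes the left side as the average of
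$$\int d^2z\int_{\|\psi\|=1}\frac{d\psi}{2\pi}\,\delta(A\psi-z\psi)\,t^{M-1}|z\chi'(z)|^2g.$$

Almost surely this count misses no nonzero eigenvalue. Put $X_e=\|\psi_e\|^2$ and $I_v=\sum_{e^+=v}X_e$. The equations at cells with $I_v>0$ have a locally bounded density, because the hole removes at least one component of a uniform unit vector. If some $X_e$ vanished, strong connectivity would give an edge with $X_e=0$ and $I_{e^-}>0$, and these equations would outnumber the unknowns. A smooth random system with locally bounded density almost surely has no solution when overdetermined, and only nondegenerate solutions when square [16].

The average of the delta function is the joint density of the vectors $o_e=z\psi_e/\sqrt{I_{e^-}}$, multiplied by $\prod_eI_{e^-}^{-m_e}$. Pass to polar coordinates on each edge, with $Q_e=tX_e/I_{e^-}$. The powers of $I_v$ and $t$ cancel. What remains is the density of the $o_e$ in the coordinates $\ln Q_e$ and angles, integrated against
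$$\frac{d\arg z}{2\pi}\,d\ln t\;\delta\Big(\sum X_e-1\Big)\prod_ed\ln X_e.$$
By the Perron–Frobenius theorem, $(t,X)\mapsto Q$ is a bijection, with $t=\rho$. Its differential is
$$d\ln Q_e=d\ln t+d\ln X_e-\sum_{e'^+=e^-}\frac{X_{e'}}{I_{e^-}}\,d\ln X_{e'}.$$
The last sum is the action of a stochastic matrix with the same nonzero eigenvalues as $\hat Q$. The variable $\ln t$ replaces the constant vector, which the constraint removes, so the Jacobian is $\Delta$. This proves (17).

Call $Q$ *typical* if $|Q_e/p_e-1|\le\xi:=(K/n)^{1/4}$ on every edge. For such $Q$ we can compute the weight in (17). Given $o_v$ and $\iota_v$, we have $U_v=o_v\iota_v^\dagger+U_v'$, with $U_v'$ a Haar unitary from $\iota_v^\perp$ to $o_v^\perp$. Let $\mathsf O$ and $\mathsf I$ be the contractions with columns $J_-^\dagger o_v$ and $J_+^\dagger\iota_v$. The fixed part of $A$ is $\mathsf O\mathsf I^\dagger$, and
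$$\mathsf I^\dagger\mathsf O=z\,(I^{1/2}\hat QI^{-1/2})^T.$$
Factoring this part out of $\chi$ gives $|z\chi'(z)|=\Delta\,|\det(1-U'W)|$, where $W$ is the restriction to $\bigoplus o_v^\perp$ of
$$\frac1z\,\Pi J_+\Big[1+\frac1z\,\mathsf O\sum_{\ell\ge0}(I^{1/2}E_\ell I^{-1/2})^T\,\mathsf I^\dagger\Big]J_-^\dagger,$$
and $\Pi$ projects onto $\bigoplus\iota_v^\perp$. The pole at the Perron eigenvalue has dropped out because $\mathsf O\sqrt I=z\psi$ and $\Pi J_+\psi=0$. By (5) and (6), $\Delta=1+o(1)$ and $\|W\|\le CL$.

The matrix $W$ is a direct sum. On the $m_e-1$ channels of each edge orthogonal to $\psi_e$, it is $1/z$ times the identity. It vanishes on all but at most $|\mathcal A|$ further directions in each cell, which we call special. Apply (7) with $r_v=n_v-1$. The terms that use no special direction add up to $Z'(\rho)$.

Consider a term with special columns $S$ and special rows $T$, where $|S|=|T|=j\ge1$. The ordinary channels now carry a flow with sources at $T$ and sinks at $S$. Relative to (8), $F_v!$ becomes $(F_v+|S_v|)!$, and there is an extra factor
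$$\prod_v\frac1{(n_v-1-F_v)_{|S_v|}}\le(C/n)^j.$$
Suppose $\rho\ge\mu e^{\sigma x}$ and use (14). The resulting sum over flows is obtained from (9) by adding $j$ auxiliary edges from $S$ to $T$ and taking the term linear in each of their weights. It equals ${\rm per}\,G_{T,S}/\det(1-P_b)$.

By (15), the permanent is at most $j!\prod_{i\in S}\gamma_i$, where $\gamma_i=2L+2\pi_v/\sigma$ for a direction $i$ in cell $v$. The Cauchy–Binet formula gives $\sum_T|\det W_{T,S}|^2\le\|W\|^{2j}$, and $j!\sum_S\prod_{i\in S}\gamma_i\le(\sum_i\gamma_i)^j$. All these terms together therefore contribute at most
$$\frac C\sigma\sum_{j\ge1}\Big[\frac{CL^2(LK+1/\sigma)}n\Big]^j=o(1/\sigma),$$
by (13). We conclude that, uniformly over typical $Q$ with $\rho\ge\mu e^{\sigma x}$,
$$\mathbb E\big[\,|z\chi'(z)|^2/\Delta\;\big|\;Q\,\big]=Z'(\rho)+o(1/\sigma)\le C/\sigma.\tag{18}$$

Atypical $Q$ are negligible. Write $Q_e=g_e/(g_v+g_v')$, where $v=e^-$ and $g_v=\sum_{e^-=v}g_e$. Here $g_e$ and $g_v'$ are independent Gamma variables of shapes $m_e$ and $n_v-\sum_{e^-=v}m_e$. Chernoff's bound shows that $Q$ is atypical with probability at most $e^{-c\sqrt{nK}}$.

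For any $Q$, let $q$ be its smallest edge entry. Then $I_v\ge q^L$, so the stochastic matrix $I_w\hat Q(w,v)/I_v$ has nonzero entries at least $q^{L+1}$. The matrix-tree theorem gives $\Delta\ge q^{(L+1)K}$. The Beta moments satisfy $\mathbb EQ_e^{-k}\le C^k$ for $k\le m_e/2$, so $\mathbb E\Delta^{-2}\le e^{CLK}$.

Let $H=H(\mu e^{\sigma x})$. Applying Cauchy–Schwarz to the coefficients of $\chi$ gives $|z\chi'(z)|^2\le CN^3H$ for $|z|^2\ge\mu e^{\sigma x}$. We use (17) on the event $H\le e^{\ln^2N}$, and Markov's inequality on its complement. The mean number of resonances in this region with atypical $Q$ is then at most
$$CN^3e^{\ln^2N+CLK-c\sqrt{nK}}+CN\sigma^{-1}e^{-\ln^2N}\le e^{-c\ln^2N}.\tag{19}$$

It remains to find the law of $Y=\sigma^{-1}\ln(\rho/\mu)$. Except with probability $e^{-c\ln^2N}$, all the Gamma variables have relative deviations $O(n^{-1/2}\ln N)$. Since $\rho=\sum_eI_{e^-}Q_e$, Eq. (4) then gives
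$$Y=\sum_v\frac{\pi_v}{\mu\sigma n_v}\big[(1-\mu)g_v-\mu g_v'\big]+O\Big(\frac{L\ln^2N}{n\sigma}\Big).$$
The error and the mean of the sum are $o(1)$, by (13). The variance of the sum is $1+o(1)$, by (1), and its coefficients are $O(n^{-1/2})$. Its centered cumulant generating function is therefore $[1+o(1)]s^2/2$ for $|s|\le\ln N$. Thus $Y$ is asymptotically standard normal, and
$${\rm Pr}(Y>x)\le e^{-[1-o(1)]x^2/2}+e^{-c\ln^2N},\qquad1\le x\le\ln N.\tag{20}$$

Combining (16)–(19), with the bound in (18) controlling large $Y$, we obtain
$$\sigma\langle\mathcal N(x)\rangle\to\int_x^\infty\frac{dy}{\sqrt{2\pi}}\,e^{-y^2/2}\int_0^\infty e^{-y\tau-\tau^2/2}\,d\tau=\frac12\int_x^\infty{\rm erfc}(y/\sqrt2)\,dy.$$
This is (ii).

The sharpest resonance is controlled by the same estimates. Using (18) and (19) with threshold $\mu$, we have for all $x\ge0$
$${\rm Pr}(R^2>\mu e^{\sigma x})\le\langle\mathcal N(x)\rangle\le\frac C\sigma\,{\rm Pr}(Y>x)+e^{-c\ln^2N}.$$
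By (20), this tends to zero for $x=\sqrt{b\ln(1/\sigma)}$ with $b>2$. For $b=5$ it is at most $\sigma$, which bounds the mean because $R\le1$.

In the other direction, (12) gives $\mathcal N(1)\le\sigma^{-1}\ln H(\mu)$, and $H(\mu)\le N^3$ except with probability $O(N^{-2})$. Together with (2), this gives
$$\frac c\sigma\le\langle\mathcal N(1)\rangle\le\frac{3\ln N}\sigma\,{\rm Pr}(R^2>\mu e^\sigma)+o(1).$$
So $R^2-\mu>\mu\sigma$ with probability at least $c/\ln N$, which completes the proof of (iii).

Two physical consequences follow. First, for equal widths $D_2=1-\gamma/\lambda_L$, where $\lambda_L$ is the Lyapunov exponent, so $\alpha=\beta=\frac12(1-\theta\gamma/\lambda_L)$. In this model the exponents do depend on the Lyapunov exponent and are not universal. Second, by (4) and (19), with probability tending to one every super-sharp left eigenvector has weight $\pi_v[1+o(1)]$ in every trapped cell. At this resolution the states follow the natural measure, without the concentration on periodic orbits considered in [2].

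Several questions remain open. Our asymptotic formulas concern ensemble means, and we have not proved a Gumbel law for $R$. We also have not explained the value $\alpha\approx0.66$ measured for the deterministic kicked rotator, since (3) gives $\alpha<1/2$. Finally, (ii) and (iii) require each cell to hold many more states than there are trapped cells. For cells of Planck size, $\theta\to1$, Eq. (3) suggests $d=D_0$ and $\alpha=\beta=D_2/2$, which we offer as a conjecture.

---

[1] W. T. Lu, S. Sridhar and M. Zworski, Phys. Rev. Lett. **91**, 154101 (2003).

[2] M. Novaes, arXiv:1201.3326.

[3] K. Życzkowski and H.-J. Sommers, J. Phys. A **33**, 2045 (2000).

[4] B. A. Khoruzhenko and H.-J. Sommers, arXiv:0911.5645.

[5] Y. Ameur, C. Charlier and P. Moreillon, arXiv:2305.08976.

[6] T. Jiang and Y. Qi, J. Theor. Probab. **30**, 326 (2017); W. Gui and Y. Qi, arXiv:1709.05441.

[7] Y. Wei and Y. V. Fyodorov, arXiv:0809.2726.

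[8] H. Schomerus and J. Tworzydło, Phys. Rev. Lett. **93**, 154102 (2004).

[9] S. Nonnenmacher, J. Sjöstrand and M. Zworski, arXiv:1105.3128; S. Dyatlov and L. Jin, Commun. Math. Phys. **354**, 269 (2017); T. Cunningham, arXiv:2602.20392.

[10] M. Schönwetter and E. G. Altmann, arXiv:1501.00889.

[11] K. Clauß and R. Ketzmerick, arXiv:2112.12626.

[12] R. Ketzmerick, F. Lorenz and J. R. Schmidt, arXiv:2408.17088.

[13] Y. V. Fyodorov, arXiv:2506.21058.

[14] T. Kottos and U. Smilansky, Ann. Phys. **274**, 76 (1999); Y. V. Fyodorov and B. A. Khoruzhenko, Commun. Math. Phys. **273**, 561 (2007).

[15] P. A. MacMahon, *Combinatory Analysis*, Vol. 1 (Cambridge University Press, 1915).

[16] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.
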